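# Virasoro Ward Identities at All Multiplicities from 4D Scattering Amplitudes

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct correlators with any number of holomorphic and anti-holomorphic 2D stress tensors from the tree amplitudes of 4D gravity, and show that they obey the Virasoro Ward identities. The usual shadow of the subleading soft graviton does this for one insertion but is known to fail for two. We replace it by a non-linear shadow transform, in which each cluster of stress tensors sources a single soft graviton whose wavefunction is a sum of squared Parke-Taylor factors. The resulting correlators do not depend on the order of the soft limits, even when both helicities are present. Within prescriptions of this form, the Ward identities fix the wavefunctions away from the insertion points and force the central charge to vanish. The correction is also needed for commutativity: with linear shadows, soft limits at separated points commute for two gravitons but not for three. Finally, we identify the non-linear shadow with the flatness condition of a Chern-Simons gauge field, which extends to a holomorphic super-translation current.

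## 1 Introduction

Much of the case for a 2D description of 4D scattering rests on the existence of a stress tensor. Cheung, de la Fuente and Sundrum [1] and Kapec, Mitra, Raclariu and Strominger [2] obtained one as an angular convolution, or shadow, of the subleading soft graviton [3]. They showed that a single insertion obeys the conformal Ward identity. The Virasoro algebra, however, is a statement about several insertions. Ref. [1] argued that these are governed by AdS$_3$ gravity, with both helicities allowed at once, but left open whether the soft limits of actual amplitudes commute as this picture requires.

Later work has concentrated on two soft gravitons [4–6]. Banerjee and Pasterski [7] found that the product of two shadow stress tensors is not holomorphic even at separated points, and proposed a modification that continues the amplitude off the real celestial sphere. Pranzetti and Salluce [8] confirmed the obstruction from the charge bracket. The work closest to ours is that of Xu and Chu [9]. They showed that two gravitons of opposite helicity reproduce the mixed second variation with respect to the celestial metric, once the shadow map and the helicity frame are also varied. Their matching is at quadratic order.

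In this paper we solve the problem at every multiplicity and for both chiralities. Let $N$ and $\bar N$ be the subleading soft gravitons of negative and positive helicity, and let $X$ be any set of massless hard particles. We define

$$
\langle t(w_1)\cdots t(w_p)\,\bar t(\bar w_{p+1})\cdots\bar t(\bar w_m)\,X\rangle
=\sum_{\text{partitions}}\Big\langle\prod_{B}\int d^2z\,F_B N\;\prod_{\bar B}\int d^2z\,\bar F_{\bar B}\bar N\;X\Big\rangle .
\tag{1}
$$

The sum runs over partitions of $\{1,\dots,p\}$ into blocks $B$ and of $\{p+1,\dots,m\}$ into blocks $\bar B$. A block of $n$ points has the wavefunction

$$
F_B(z)=\sum_{\text{orderings }\sigma\text{ of }B}\frac{6}{(z-w_{\sigma_1})^2(w_{\sigma_1}-w_{\sigma_2})^2\cdots(w_{\sigma_n}-z)^2},
\tag{2}
$$

and $\bar F$ is the complex conjugate. To specify the soft limits, list the $m$ insertions in any order and take each block soft when its last member is reached. Our main result is that Eq. (1) is independent of this order and satisfies the Virasoro Ward identities of both chiralities with $c=0$. The term in which all blocks are single points is the prescription of Refs. [1, 2].

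In Sec. 2 we state the soft theorems and derive a formula that sums consecutive soft limits into one finite asymptotic transformation. Sec. 3 illustrates it in gauge theory, where the analog of Eq. (2) is a sum of ordinary Parke-Taylor factors. We turn to gravity in Sec. 4.1 and establish the main result in Sec. 4.2, together with an all-orders version of the result of Ref. [9]. Sec. 4.3 shows that the wavefunctions and the central charge are forced.

In Sec. 4.4 we answer the commutativity question of Ref. [1]. For linear shadows the answer is negative, beginning with $\langle tt\bar t\,X\rangle$. The AdS$_3$ picture nevertheless survives, since Eq. (2) solves the Chern-Simons (CS) flatness condition. We show this in Sec. 4.5 and extend it to super-translations, for which Ref. [1] asked whether a topological description exists.

Several ingredients are borrowed. The use of the Beltrami equation and flat $SL(2)$ connections to encode Virasoro Ward identities is due to Polyakov and Verlinde [10]. Super-rotated vacua are known to be labeled by a Schwarzian derivative [11], which also enters improved super-rotation charges [12]. Soft insertions have been interpreted as transport on the space of vacua [13] and as variations of an S-matrix generating functional [14]. Our single helicity equations are close relatives of the good cut equation of self-dual gravity [15].

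All of our results concern consecutive soft limits at tree level. The only dynamical input is the single soft theorem, in the distributional form stated in Sec. 2.2.

## 2 Setup

### 2.1 Boundary Coordinates

We consider Einstein gravity minimally coupled to gauge fields and massless matter. Each momentum is written as

$$
p^\mu=\eta\,\omega\,k^\mu,\qquad k^\mu=\tfrac12\,(1+z\bar z,\;z+\bar z,\;-iz+i\bar z,\;-1+z\bar z),
\tag{3}
$$

with $\eta=+1$ for outgoing and $\eta=-1$ for incoming particles. The amplitude $M=\langle X\rangle$ includes the momentum conserving delta function. On a leg of helicity $s$ we define

$$
h=\tfrac12(s-\omega\partial_\omega),\qquad \bar h=\tfrac12(-s-\omega\partial_\omega),
\tag{4}
$$

which become the conformal weights after a Mellin transform.

Our measure satisfies $\bar\partial(1/z)=\pi\delta^2(z)$, so

$$
\bar\partial^{-1}\mu(z)=\frac1\pi\int d^2w\,\frac{\mu(w)}{z-w}.
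\tag{5}
$$

Higher poles are defined as derivatives of $1/z$, or equivalently as principal values. A function written $f(z)$ need not be holomorphic, and $w_{ij}=w_i-w_j$.

An infinitesimal asymptotic transformation is a collection $x=(Y,\bar Y,\alpha,\varepsilon)$ of smooth complex fields on the sphere. Here $Y$ and $\bar Y$ are independent components of a vector field, $\alpha$ is a super-translation of weights $(-\frac12,-\frac12)$, and $\varepsilon=\varepsilon^aT^a$ is a gauge parameter. It acts on the legs of an amplitude by

$$
D_x=\sum_k\big[\,Y\partial+(\partial Y)h+\bar Y\bar\partial+(\bar\partial\bar Y)\bar h+\eta\omega\,\alpha+\varepsilon\,\big]_k .
\tag{6}
$$

### 2.2 Soft Theorems

Let $L$ and $N$ be the coefficients of $\omega^{-1}$ and $\omega^0$ for an outgoing graviton of negative helicity. Let $S^a$ be the coefficient of $\omega^{-1}$ for an outgoing gluon of negative helicity. After absorbing one constant into the graviton and one into the gluon, the tree-level soft theorems [3, 16] are

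$$
\begin{aligned}
\langle N(w)X\rangle&=\frac1{2\pi}\sum_k\frac{(z_k-w)^2\partial_k+2(z_k-w)h_k}{\bar z_k-\bar w}\,M,\\
\langle L(w)X\rangle&=-\frac1{2\pi}\sum_k\eta_k\omega_k\,\frac{z_k-w}{\bar z_k-\bar w}\,M,\\
\langle S^a(w)X\rangle&=\frac1\pi\sum_k\frac{T_k^a}{\bar z_k-\bar w}\,M .
\end{aligned}
\tag{7}
$$

The theorem for $\bar N$ follows by exchanging barred and unbarred quantities.

We smear these operators against smooth wavefunctions $v=(f,\bar f,\varphi,a)$, with respective weights $(2,0)$, $(0,2)$, $(\frac32,-\frac12)$ and $(1,0)$:

$$
Q[v]=\int d^2z\,\big(fN+\bar f\bar N+\varphi L+a^aS^a\big).
\tag{8}
$$

Integration by parts turns Eq. (7) into

$$
\langle Q[\gamma(x)]\,X\rangle=D_x\langle X\rangle,\qquad
\gamma(x)=(\partial^3Y,\ \bar\partial^3\bar Y,\ -2\partial^2\alpha,\ \partial\varepsilon).
\tag{9}
$$

Every smooth $v$ equals $\gamma(x)$ for some $x$. Indeed, in a round frame each component of $\gamma$ is a power of a spin raising or lowering operator, and its image contains every spin-weighted harmonic of the target spin.

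We use Eq. (9) as an identity of distributions in the directions of all legs in $X$. This is the form in which the soft theorem is the Ward identity for smooth vector fields [17]. It fixes the treatment of coincident directions in the standard way, as in the double soft calculations of Refs. [5–8].

A particle in $X$ may later be taken soft itself and smeared with $v$. Moving its share of $D_x$ onto the wavefunction gives $-Q[x\cdot v]$, which defines an action on wavefunctions. Vector fields act on $v$ as on primaries of the weights listed above, for example

$$
(Y,\bar Y)\cdot f=Y\partial f+2(\partial Y)f+\bar Y\bar\partial f .
\tag{10}
$$

Gauge parameters act by $\varepsilon\cdot a=[\varepsilon,a]$. Multiplication by $\omega$ turns $N$ into $L$, so $\alpha\cdot v$ has the single component $\varphi=-\alpha f$. We will use super-translations only when $\bar f=0$.

Consecutive soft limits are denoted by

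$$
C(v_1,\dots,v_m)=\langle Q[v_1]\cdots Q[v_m]\,X\rangle,
\tag{11}
$$

where the leftmost particle goes soft first.

### 2.3 Approach

To keep track of $m$ insertions we introduce commuting parameters $\theta_1,\dots,\theta_m$ with $\theta_i^2=0$, and write $\theta_B=\prod_{i\in B}\theta_i$. A finite transformation $g$ is a product of factors $1+D_x$, with each $x$ proportional to some $\theta_i$. All expansions terminate, so $g$ is a differential operator of finite order and no question of convergence arises. Acting on a soft leg, $g$ sends $Q[v]$ to $Q[g^{-1}\cdot v]$.

Consider a group of such transformations in which any two elements that agree at $\theta_i=0$ differ by a single factor $1+D_x$, with $x\propto\theta_i$. Suppose that $\gamma$ integrates to a wavefunction $\Gamma(g)$ on this group, in the sense that

$$
\Gamma(1)=0,\qquad \Gamma\big(g(1+D_x)\big)=\Gamma(g)+g\cdot\gamma(x).
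\tag{12}
$$

Expand $\Gamma(g)=\sum_B\theta_Bv_B$. We claim that

$$
\sum_{\text{partitions}}C(v_{B_1},\dots,v_{B_r})=gM\,\Big|_{\theta_1\cdots\theta_m},
\tag{13}
$$

where the blocks of each partition of $\{1,\dots,m\}$ are ordered by their largest elements.

To prove this, let $g_i$ be $g$ with $\theta_{i+1},\dots,\theta_m$ set to zero, so that $g_i=g_{i-1}(1+D_{x_i})$. Define $u_i=\Gamma(g_i)-\Gamma(g_{i-1})$. This is the sum of $\theta_Bv_B$ over blocks whose largest element is $i$, and by Eq. (12) it also equals $g_{i-1}\cdot\gamma(x_i)$. We show by induction that for every $X$,

$$
\big\langle(1+Q[u_1])\cdots(1+Q[u_i])\,X\big\rangle=g_i\langle X\rangle .
\tag{14}
$$

The case $i=0$ is trivial. Apply the case $i-1$ to $X$ together with one more particle, and then take that particle soft with wavefunction $u_i$. This gives

$$
\Big\langle\prod_{l<i}(1+Q[u_l])\;Q[u_i]\,X\Big\rangle
=g_{i-1}\big\langle Q[g_{i-1}^{-1}\cdot u_i]\,X\big\rangle
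=g_{i-1}D_{x_i}\langle X\rangle,
\tag{15}
$$

where the last step is Eq. (9). Adding $g_{i-1}\langle X\rangle$ completes the induction. The coefficient of $\theta_1\cdots\theta_m$ in Eq. (14) at $i=m$ is Eq. (13).

The right-hand side of Eq. (13) makes no reference to the order of the labels. The left-hand side is therefore the same for all $m!$ orders. Our task is to find groups on which Eq. (12) can be solved.

## 3 Gauge Theory

### 3.1 Multiple Soft Emission

Let $g$ act on each leg by a color matrix $U(z_k)$. Under $U\to U(1+\varepsilon)$, the wavefunction

$$
a=\Gamma(U)=\partial U\,U^{-1}
\tag{16}
$$

changes by $U\,\partial\varepsilon\,U^{-1}$, which is Eq. (12).

Since $\gamma$ is onto, we can solve $\Gamma(U)=\sum_i\theta_ia_i$ for any given $a_i$, one parameter at a time. Only blocks of one element then occur in Eq. (13), so $C(a_1,\dots,a_m)$ is symmetric. This recovers the known commutativity of soft gluons of one helicity, which underlies their Kac-Moody algebra [18].

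### 3.2 Conserved Currents of CFT$_2$

The operator $S^a$ is an anti-holomorphic current. In preparation for gravity, we ask how to build a holomorphic current from the same gluons.

Take $b=\sum_i\theta_ib_i$, where the $b_i$ are smooth with disjoint compact supports, and solve

$$
\bar\partial U=b\,U,\qquad U\to1\ \text{at infinity},
\tag{17}
$$

by iterating Eq. (5). We define the correlator of the smeared currents $j[b_i]=-\frac1\pi\int d^2w\,b_i^aj^a$ to be the coefficient of $\theta_1\cdots\theta_m$ in $gM$.

The matrix $(1+\varepsilon)U$ solves Eq. (17) with source $b+\bar\partial\varepsilon+[\varepsilon,b]$. Choosing $\varepsilon=\bar\partial^{-1}b_1$, we find

$$
\langle j[b_1]\cdots j[b_m]X\rangle=D_\varepsilon\langle j[b_2]\cdots j[b_m]X\rangle-\sum_{i\ge2}\big\langle j[b_2]\cdots j\big[[\varepsilon,b_i]\big]\cdots j[b_m]X\big\rangle .
\tag{18}
$$

This is the Kac-Moody Ward identity at level zero.

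Eq. (13) expresses these correlators as sums of soft gluon amplitudes. The wavefunctions follow from the compatibility of Eqs. (16) and (17),

$$
\bar\partial a=\partial b+[b,a],
\tag{19}
$$

which is the CS flatness condition. Write $a_B$ as a kernel $A_B$ smeared with $-b_i(w_i)/\pi$, and let $T_i$ be the generator carried by the $i$th current. Then $A_{\{i\}}=T_i/(z-w_i)^2$, while for larger blocks $A_B(z)=\sum_{i\in B}[T_i,A_{B\setminus i}(w_i)]/(w_i-z)$. The solution is

$$
A_B(z)=\sum_\sigma\frac{T_{\sigma_1}\cdots T_{\sigma_n}}{(w_{\sigma_1}-z)(w_{\sigma_2}-w_{\sigma_1})\cdots(w_{\sigma_n}-w_{\sigma_{n-1}})(w_{\sigma_n}-z)} .
\tag{20}
$$

To check this, note that Eq. (20) vanishes at infinity. Its pole at $z=w_i$ comes from the orderings in which $i$ is first or last, and these give the two terms of the commutator.

The linear shadow is thus the first term of a Parke-Taylor series. In gauge theory the series can be bypassed, because the positive helicity gluon is already a holomorphic current. No soft graviton has the weights of a stress tensor, so in gravity the series is essential.

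## 4 Gravity

### 4.1 Multiple Soft Emission

We begin with negative helicity. Consider transformations that act on each leg by

$$
gM=U\,e^{\eta\omega\beta}\,(\partial W)^h\,M(W,\bar z),
\tag{21}
$$

where $W-z$, $\beta$ and $U-1$ vanish at $\theta=0$. We claim that Eq. (12) is solved by

$$
f=\{W,z\},\qquad \varphi=-(2\partial^2+f)\beta,\qquad a=\partial U\,U^{-1}.
\tag{22}
$$

Here $\{W,z\}=\partial^3W/\partial W-\frac32(\partial^2W/\partial W)^2$ is the Schwarzian derivative at fixed $\bar z$. There are three kinds of right multiplication to check.

- A vector field sends $W\to W+Y(W,\bar z)$. The Schwarzian chain rule gives $\delta f=(\partial W)^2(\partial^3Y)(W,\bar z)$, and hence $\delta\varphi=-\beta\,\delta f$.
- A super-translation sends $\beta\to\beta+(\partial W)^{-1/2}\alpha(W,\bar z)$. The covariance of the Hill operator $\partial^2+f/2$ gives $\delta\varphi=-2(\partial W)^{3/2}(\partial^2\alpha)(W,\bar z)$.
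- A gauge transformation sends $U\to U(1+\varepsilon(W,\bar z))$, so $\delta a=\partial W\;U(\partial\varepsilon)(W,\bar z)U^{-1}$.

In each case the variation is $g\cdot\gamma(x)$, as required.

As in Sec. 3.1, it follows that any number of $N$, $L$ and $S$ limits commute. The ordered product in Eq. (14) is then an ordinary exponential. For subleading gravitons alone,

$$
\Big\langle\exp\Big(\int d^2z\,\{W,z\}\,N\Big)X\Big\rangle=\prod_k\big(\partial W(z_k)\big)^{h_k}\,M\big(W(z_k),\bar z_k\big).
\tag{23}
$$

Solving $\{W,z\}=\sum_i\theta_if_i$ gives the term of order $\omega_1^0\cdots\omega_m^0$ in the consecutive soft expansion, for every $m$.

### 4.2 Stress Tensor of CFT$_2$

#### 4.2.1 Combining the Two Helicities

Soft limits of opposite helicity do not commute for general wavefunctions. We now exhibit a group that contains both helicities and still obeys Eq. (12).

Choose smooth sources $\mu_1,\dots,\mu_p$ and $\bar\mu_{p+1},\dots,\bar\mu_m$ with pairwise disjoint compact supports. Let $R$ and $\bar R$ be the unions of the supports of the first and second set. With $\mu=\sum_i\theta_i\mu_i$ and $\bar\mu=\sum_j\theta_j\bar\mu_j$, solve the Beltrami equations

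$$
\bar\partial W=\mu\,\partial W,\qquad \partial\bar W=\bar\mu\,\bar\partial\bar W .
\tag{24}
$$

Iterating Eq. (5) and its conjugate gives unique solutions for which $W-z$ and $\bar W-\bar z$ vanish at infinity. Define

$$
Z[\mu,\bar\mu]=gM=\prod_k\big(\partial W(z_k)\big)^{h_k}\big(\bar\partial\bar W(z_k)\big)^{\bar h_k}\,M\big(W(z_k),\bar W(z_k)\big).
\tag{25}
$$

More generally, consider all pairs $(W,\bar W)$ with $W$ holomorphic outside $R$ and $\bar W$ anti-holomorphic outside $\bar R$. Two pairs that agree at $\theta_i=0$ differ by $\delta W=Y(W,\bar W)$ and $\delta\bar W=\bar Y(W,\bar W)$ for some vector field. Outside $R$, both $W$ and $\delta W$ depend on $z$ alone, so $Y$ is holomorphic there. Likewise $\bar Y$ is anti-holomorphic outside $\bar R$.

The crucial point is that in

$$
\partial\big[Y(W,\bar W)\big]=\partial W\,(\partial Y)(W,\bar W)+\partial\bar W\,(\bar\partial Y)(W,\bar W)
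\tag{26}
$$

the last term vanishes identically. Its first factor is supported in $\bar R$. Its second factor is a finite Taylor expansion in derivatives of $\bar\partial Y$, and so is supported in $R$. The same is true with $Y$ replaced by $\partial Y$ or $\partial^2Y$.

Derivatives with respect to $z$ therefore obey the one-variable chain rule everywhere on the sphere. This has two consequences. First, $g(1+D_Y)$ is again of the form (25), with $W\to W+Y(W,\bar W)$ and $\bar W$ unchanged. Second, $\{W,z\}$ changes by $(\partial W)^2(\partial^3Y)(W,\bar W)$, which is $g\cdot\gamma(Y)$. The conjugate statements hold for $\bar Y$.

These pairs thus form a group on which Eq. (12) is solved by $f=\{W,z\}$ and $\bar f=\{\bar W,\bar z\}$. For the solution of Eq. (24), $f$ depends only on $\mu$ and $\bar f$ only on $\bar\mu$, so no block mixes the two chiralities. Eq. (13) becomes

$$
\sum_{\text{partitions}}\Big\langle\prod_BQ[f_B]\prod_{\bar B}Q[\bar f_{\bar B}]\;X\Big\rangle=Z[\mu,\bar\mu]\,\Big|_{\theta_1\cdots\theta_m}.
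\tag{27}
$$

This holds for every order of the $m$ labels, with each block going soft at its last member.

#### 4.2.2 Non-Linear Shadow Transform

Next we show that the left-hand side of Eq. (27) is Eq. (1), with each $w_i$ smeared against $-\mu_i/\pi$ or $-\bar\mu_i/\pi$. This smearing is performed first, and it gives Eq. (1) its precise meaning.

By Eq. (24), $\bar\partial$ acts on $W$ as an infinitesimal reparametrization of $z$ with parameter $\mu$. The Schwarzian responds in the usual way,

$$
\bar\partial f=\partial^3\mu+\mu\,\partial f+2(\partial\mu)f .
\tag{28}
$$

Since $f$ vanishes at infinity, we can invert $\bar\partial$ with Eq. (5). At first order the kernel is $F_{\{i\}}=6/(z-w_i)^4$. For larger blocks, one integration by parts gives

$$
F_B(z)=\sum_{i\in B}\left[\frac{2F_{B\setminus i}(w_i)}{(z-w_i)^2}+\frac{\partial F_{B\setminus i}(w_i)}{z-w_i}\right].
\tag{29}
$$

To see that Eq. (2) solves this recursion, regard it as a sum over oriented cycles through $z$ and the points of $B$. It is rational in $z$ and vanishes at infinity, so it suffices to compare poles.

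A pole at $z=w_i$ arises only when $z$ is adjacent to $w_i$ in the cycle. Removing $z$ leaves a cycle through $B$, in which $w_i$ has neighbors $w'$ and $w''$, possibly equal. Each such cycle arises twice, with $z$ just before or just after $w_i$. Setting $G(x,y)=(w'-x)^{-2}(y-w'')^{-2}$ and omitting common factors, the two terms sum to

$$
\frac{G(z,w_i)+G(w_i,z)}{(z-w_i)^2}=\frac{2G(w_i,w_i)}{(z-w_i)^2}+\frac{1}{z-w_i}\,\frac{dG(w_i,w_i)}{dw_i}+\text{regular}.
$$

The sum over cycles through $B$ is $F_{B\setminus i}(w_i)$, so this reproduces Eq. (29).

The function $F_B$ is familiar as the connected stress tensor correlator of twelve free bosons. Each of its denominators is the square of one in Eq. (20). The squaring relation that Ref. [1] observed for a single bulk-boundary propagator therefore has a counterpart at every order.

#### 4.2.3 Ward Identities

We now derive the Ward identities from the right-hand side of Eq. (27). Let $g$ be built from all sources except $\mu_1$, and set $Y=\theta_1\bar\partial^{-1}\mu_1$. Because $\bar\partial Y\,\partial\bar W=0$, the transformation $(1+D_Y)g$ has the form (25) with the maps $W+Y\partial W$ and $\bar W+Y\partial\bar W$. These have the correct behavior at infinity. Differentiating them to find their sources, we obtain

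$$
Z\big[\mu+\theta_1\mu_1+Y\partial\mu-\mu\,\partial Y,\ \bar\mu+\partial(Y\bar\mu)\big]=(1+D_Y)\,Z[\mu,\bar\mu].
\tag{30}
$$

Take the coefficient of $\theta_1\cdots\theta_m$, integrate by parts and remove the smearing, which replaces $Y$ by $1/(w_1-z)$. Writing $\mathcal T$ for the other $m-1$ insertions, the result at separated points is

$$
\langle t(w_1)\,\mathcal T X\rangle=\left\{\sum_k\left[\frac{h_k}{(w_1-z_k)^2}+\frac{\partial_{z_k}}{w_1-z_k}\right]+\sum_{i=2}^p\left[\frac{2}{w_{1i}^2}+\frac{\partial_{w_i}}{w_{1i}}\right]+\sum_{j>p}\frac{\partial_{w_j}}{w_{1j}}\right\}\langle\mathcal TX\rangle .
\tag{31}
$$

The right-hand side is holomorphic in $w_1$. The conjugate identity likewise shows that every correlator is anti-holomorphic in the position of each $\bar t$, so the last sum vanishes.

What remains is the Virasoro Ward identity [19] with $c=0$, in which the hard particles are primaries and the product $t\bar t$ is regular. Together with Eq. (27), this proves the main result.

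#### 4.2.4 Overlapping Sources

The same method gives a closed formula when $\mu$ and $\bar\mu$ overlap each other and the hard legs. Take all negative helicity gravitons soft first. Let $g_-$ be the transformation $(W,\bar z)$, and let $g_+$ be the transformation $(z,V)$, where $V(W,\bar z)=\bar W$. Choose $f=\{W,z\}$ and $\bar f=g_-\cdot\{V,\bar z\}$.

For any function $H$ we have $(\bar\partial H)(W,\bar z)=(\bar\partial-\mu\partial)[H(W,\bar z)]$. Hence $\bar f$ is the Schwarzian of $\bar W$ computed with the derivative $\bar\partial-\mu\partial$. Applying Eq. (23) and then its conjugate gives

$$
\big\langle e^{Q[f]}\,e^{Q[\bar f]}\,X\big\rangle=g_-g_+M=\prod_k\big(1-\mu\bar\mu(z_k)\big)^{\bar h_k}\,Z[\mu,\bar\mu].
\tag{32}
$$

This is the correlator of a $c=0$ CFT on the metric $(dz+\mu\,d\bar z)(d\bar z+\bar\mu\,dz)/(1-\mu\bar\mu)$, in the frame whose first leg is $dz+\mu\,d\bar z$. Exchanging the roles of the helicities replaces the exponent $\bar h_k$ by $h_k$, which is a local rotation of that frame.

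As a check, take $\mu$ and $\bar\mu$ constant near one leg and integrate over its direction. The Jacobian contributes $(1-\mu\bar\mu)^{-1}$, so the coefficient of $\mu\bar\mu$ is $1-\bar h$ in one order and $1-h$ in the other. For dimension $1$ and helicity $-2$ these are $-\frac12$ and $\frac32$, the two values found in Ref. [9].

### 4.3 Uniqueness and the Virasoro Central Charge

We now show that no other wavefunctions work. The argument uses the following consequence of momentum conservation. Let $O$ be an open subset of the sphere and $\lambda$ a constant. Suppose that

$$
D_{(Y,\bar Y)}M=\lambda M
\tag{33}
$$

holds for the five-graviton MHV amplitude, in all channels, whenever the five directions lie in $O$. Then $(Y,\bar Y)$ is a complexified Lorentz generator on $O$, and $\lambda=0$.

To see this, note that $D_{(Y,\bar Y)}$ shifts each momentum by $\eta\omega\,u(z)$, where

$$
u=Y\partial k+\bar Y\bar\partial k-\tfrac12(\partial Y+\bar\partial\bar Y)\,k .
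\tag{34}
$$

Multiplying Eq. (33) by the total momentum gives $\sum_i\eta_i\omega_iu(z_i)\,M=0$. Fix four directions in $O$ whose null vectors are linearly independent. A generic fifth direction satisfies $k(z)=\sum_ic_ik(z_i)$ with real non-zero $c_i$. This relation defines a physical configuration on which the amplitude does not vanish. Hence $u(z)=\sum_ic_iu(z_i)$, which says that $u=\Lambda k$ for a constant matrix $\Lambda$.

Since $k\cdot u=0$, the matrix $\Lambda$ is a Lorentz generator plus a multiple of the identity. The vectors $k$, $\partial k$ and $\bar\partial k$ are independent, so $(Y,\bar Y)$ is the vector field of that generator. It annihilates $M$, and therefore $\lambda=0$.

Now consider the holomorphic part of Eq. (1) with some other wavefunctions $f'_B$, smooth after smearing and independent of the hard process. Suppose that they reproduce the Ward identities with central charge $c$ for all hard legs outside $R$. Those identities fix the generating function to be $e^{cI[\mu]}Z[\mu,0]$, where $I$ is the c-number that generates connected vacuum correlators at unit central charge [10].

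By Eq. (23), the same generating function is $g'M$, where $g'$ is built from a map $W'$ with $\{W',z\}=\sum_B\theta_Bf'_B$. Thus $g'M=e^{cI}gM$ outside $R$.

Consider the lowest order in $\theta$ at which either $cI\neq0$ or $W'\ne W$ outside $R$. At that order we obtain Eq. (33), with $\lambda$ the term in $cI$ and $Y$ the term in $W'-W$. So $\lambda=0$, and $Y$ agrees outside $R$ with a global Lorentz generator. We remove that generator from $g'$ by right multiplication, which changes neither $g'M$ nor the Schwarzian.

Iterating, we conclude that $c=0$ and that $f'_B=f_B$ outside $R$. The supports can be arbitrarily small, so Eq. (2) is unique away from the insertion points. In particular, the blocks with more than one point cannot be dropped.

The modification of Ref. [7] leaves the real sphere, and so lies outside this class of prescriptions. The estimate $c\sim m_{\rm Pl}^2L_{\rm IR}^2$ of Ref. [1] concerns soft exchange between separate hard processes, which we have not considered.

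### 4.4 Relation to the Linear Shadow

#### 4.4.1 Two Gravitons

For two holomorphic insertions, the only correction in Eq. (1) has the wavefunction

$$
F_{12}=\frac{12}{w_{12}^2(z-w_1)^2(z-w_2)^2}=\partial^3Y_{12},\qquad
Y_{12}=-\frac{12(z-w_1)(z-w_2)}{w_{12}^5}\log\left|\frac{z-w_1}{z-w_2}\right|^2 .
\tag{35}
$$

The product of two linear shadows is therefore

$$
C(F_1,F_2)=\langle t(w_1)t(w_2)X\rangle-D_{Y_{12}}M .
\tag{36}
$$

Its derivative with respect to $\bar w_2$ is generated by the vector field $12(z-w_1)(z-w_2)/[w_{12}^5(\bar z-\bar w_2)]$. By Eq. (7), this derivative equals

$$
2\pi\left(\frac{12}{w_{12}^5}+\frac{6}{w_{12}^4}\,\partial_{w_2}\right)\langle N(w_2)X\rangle .
$$

This is the conjugate of the obstruction in Eq. (2.10) of Ref. [7], whose soft graviton is $2\pi$ times ours. The second term of Eq. (36) is its integrated form.

For opposite helicities, take any smooth $Y$ and $\bar Y$, and set $\mu=\bar\partial Y$ and $\bar\mu=\partial\bar Y$. Two uses of Eq. (9) give $C(\gamma(x),\gamma(y))=D_xD_yM-\langle Q[x\cdot\gamma(y)]X\rangle$. From Eq. (6) we also have

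$$
[D_Y,D_{\bar Y}]=D_{(-\bar Y\mu,\;Y\bar\mu)}+\sum_ks_k\,\mu\bar\mu(z_k).
$$

Combining the two,

$$
C\big(\gamma(Y),\gamma(\bar Y)\big)-C\big(\gamma(\bar Y),\gamma(Y)\big)=\sum_ks_k\,\mu\bar\mu(z_k)\,M-\langle Q[\Omega]\,X\rangle,
\tag{37}
$$

where the two graviton components of $\Omega$ are

$$
\Omega=\big(\partial^3(\bar Y\mu)-\bar Y\partial^3\mu,\ \ Y\bar\partial^3\bar\mu-\bar\partial^3(Y\bar\mu)\big).
\tag{38}
$$

Every term is a local product of $\mu$, $\bar\mu$ and their derivatives. Two linear shadows of opposite helicity therefore commute at separated points, consistent with Ref. [9].

#### 4.4.2 Three Gravitons

This commutativity does not persist. Evaluate $\langle t(w_1)t(w_2)\bar t(\bar w_3)X\rangle$ using Eq. (1) in the orders $(1,2,3)$ and $(3,1,2)$. The totals agree, so

$$
C(F_1,F_2,\bar F_3)-C(\bar F_3,F_1,F_2)=C(\bar F_3,F_{12})-C(F_{12},\bar F_3).
\tag{39}
$$

The right-hand side is given by Eq. (37) with $Y=Y_{12}$ and $\bar Y=1/(\bar w_3-\bar z)$. The relevant source is now

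$$
\mu=\bar\partial Y_{12}=-\frac{12(z-w_1)(z-w_2)}{w_{12}^5}\left(\frac1{\bar z-\bar w_1}-\frac1{\bar z-\bar w_2}\right),
$$

which is spread over the whole sphere and does not vanish at $w_3$.

For hard legs away from the $w_i$, Eq. (39) equals $\langle Q[\Omega]X\rangle=D_{(Y',\bar Y')}M$, where $\gamma(Y',\bar Y')=\Omega$. To find $Y'$, expand $\bar Y\mu$ in partial fractions in $\bar z$. Applying $\partial^3$ to the poles at $\bar w_1$ and $\bar w_2$ gives exactly $\bar Y\partial^3\mu$, which is subtracted in Eq. (38). Only the pole at $\bar w_3$ remains, so

$$
Y'=\frac{12\,\bar w_{12}}{w_{12}^5\,\bar w_{13}\,\bar w_{23}}\;\frac{(z-w_1)(z-w_2)}{\bar z-\bar w_3}.
\tag{40}
$$

This is not holomorphic on any open set, so it is not a Lorentz generator. By Sec. 4.3, Eq. (39) does not vanish identically for five hard gravitons. With linear shadows, $\langle tt\bar t\,X\rangle$ thus depends on the order of the soft limits even when all points are distinct. The block $F_{12}$ cancels this dependence and the obstruction of Ref. [7] at the same time.

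### 4.5 Chern-Simons Theory and Super-Translations

Finally, we return to the negative helicity sector and include super-translations. Take $\mu$ as before, add a second source $\chi$ of the same kind, and solve

$$
\bar\partial\beta-\mu\,\partial\beta+\tfrac12(\partial\mu)\beta=\chi,\qquad \beta\to0\ \text{at infinity}.
\tag{41}
$$

On each leg, the transformation (21) with $U=1$ then obeys $[\bar\partial,g]\,g^{-1}=D_{(Y=\mu,\,\alpha=\chi)}$. This has the same form as Eq. (17). The derivation of Eq. (18) therefore applies, with the brackets

$$
[Y_1,Y_2]=Y_1\partial Y_2-Y_2\partial Y_1,\qquad [Y,\alpha]=Y\partial\alpha-\tfrac12\alpha\,\partial Y,\qquad[\alpha_1,\alpha_2]=0 .
$$

The current sourced by $\chi$ acts on the hard legs by $\sum_k\eta_k\omega_k/(w-z_k)$, so it is the holomorphic super-translation current of Ref. [1]. In correlators with any number of insertions, it is a Virasoro primary of weight $\frac32$ whose product with itself is regular. Eq. (13), with the wavefunctions (22), expresses these correlators as sums of leading and subleading soft graviton amplitudes.

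The wavefunctions and sources assemble into a gauge field,

$$
\mathcal A_z=\begin{pmatrix}0&1&0\\-\frac12f&0&-\frac12\varphi\\0&0&0\end{pmatrix},\qquad
\mathcal A_{\bar z}=\begin{pmatrix}-\frac12\partial\mu&\mu&\chi\\-\frac12(\partial^2\mu+\mu f)&\frac12\partial\mu&\partial\chi-\frac12\mu\varphi\\0&0&0\end{pmatrix}.
\tag{42}
$$

By Eqs. (22), (24) and (41), the equation $d\Psi=\mathcal A\Psi$ has three independent solutions. They are $(\beta,\partial\beta,1)$, together with $(\psi,\partial\psi,0)$ for $\psi=(\partial W)^{-1/2}$ and $\psi=W(\partial W)^{-1/2}$. Hence $\mathcal A$ is flat. In components, flatness consists of Eq. (28) and

$$
\bar\partial\varphi=-2\partial^2\chi-\chi f+\mu\,\partial\varphi+\tfrac32(\partial\mu)\varphi .
\tag{43}
$$

Conversely, these two equations and decay at infinity determine $f$ and $\varphi$. The non-linear shadow transform is therefore the map from sources to flat connections.

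The upper $2\times2$ block of Eq. (42) is the boundary value of one chiral half of AdS$_3$ gravity in its CS form [10, 20]. There $\mu$ is the boundary metric and $f$ is proportional to the boundary stress tensor. This explains why the linear shadow fails. AdS/CFT correlators are derivatives with respect to $\mu$, whereas soft amplitudes are derivatives with respect to $f$, and the relation between the two is non-linear.

The full matrix takes values in $sl(2)\ltimes\mathbb C^2$, the part of the complexified Poincaré algebra spanned by $L_{0},L_{\pm1},P_{00},P_{10}$ in the notation of Ref. [1]. Flatness is a field equation of the 3D topological action $\int\langle\mathcal B,d\mathcal A-\mathcal A\wedge\mathcal A\rangle$, which is a CS theory for this algebra together with its dual. Ref. [1] pointed out that translations, unlike color charges, transform under the Lorentz group. This causes no difficulty here, because the relevant $sl(2)$ is itself gauged. We claim this description only at the level of the classical field equations.

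## 5 Future Directions

We have shown that consecutive soft limits of tree amplitudes realize the Virasoro Ward identities of both chiralities at every multiplicity. The price is that a product of stress tensors corresponds to a sum of amplitudes with different numbers of gravitons. It would be useful to reproduce Eq. (1) from a charge on a phase space that includes the Schwarzian mode, along the lines of Ref. [12].

We have treated coincident directions through the distributional soft theorem (9). For two gravitons of opposite helicity, Ref. [9] analyzed the collision region directly and found no additional contact term. We have not repeated that analysis at higher multiplicity. It would also be the first step toward limits in which several gravitons become soft at comparable rates.

At loop level the subleading soft theorem acquires infrared divergent corrections [21], so Eq. (9) changes. The question is then whether the corrected identity still satisfies Eq. (12). Massive hard particles raise a similar question, since they do not sit at points of the celestial sphere.

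Lastly, Sec. 4.5 treats super-translations together with only one of the two stress tensors. Including both would require all super-translations at once, and we do not know a solution of Eq. (12) for that algebra.
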